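\documentclass[11pt]{article}

\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage{titlesec}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\titleformat*{\section}{\Large\scshape\center}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
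\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ess}{ess}
\newcommand{\scpr}[2]{\langle #1, #2 \rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
  \vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A short proof of the Fredholm criterion on abelian phase spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulsche and Hagger proved that an operator in the algebra $\Cc_1^p$, acting on a reflexive coorbit space over an abelian phase space, is Fredholm exactly when all of its limit operators are invertible. We give a short proof that covers every abelian phase space and every $1<p<\infty$. It rests on one localization inequality, in which the local lower norms of the operator appear as a weight. Adding up finitely many instances of this inequality gives an a priori estimate with a compact remainder. No regularizer is constructed, and the uniform boundedness of the inverses of the limit operators, usually a separate and difficult step, comes out as a consequence.
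\end{abstract}

\section{Introduction}

The limit operators of an operator $A$ are the limits of its shifted copies as the shift goes to infinity. Compact perturbations do not affect them, so one hopes to read off the Fredholm property of $A$ from their invertibility. Results of this kind are traditionally proved in two stages. First one builds a regularizer, assuming that the limit operators have uniformly bounded inverses. Then one shows that the uniform bound is automatic.

For band-dominated operators on $\ell^p(\Z^N)$ the first stage is classical \cite{RRS}. The second was a long-standing problem, solved by Lindner and Seidel \cite{LS}. They localize almost minimizing vectors on a decreasing sequence of scales, recenter after each step, and so produce a limit operator whose lower norm is minimal. This construction has been carried over to discrete metric spaces with property A \cite{SW}, to the elliptic algebra on $\R^d$ \cite{Georgescu} and to metric measure spaces \cite{HS}.

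Fulsche and Hagger \cite{FH} recently obtained such a criterion for the coorbit spaces $\Co_p(U)$ of an abelian phase space $(\Xi,m)$. These include $L^2(G)$ and the modulation spaces $M^p(G)$ of any locally compact abelian (lca) group $G$. The relevant algebra $\Cc_1^p$ consists of the operators $A$ whose shifts $\alpha_z(A)=U_zAU_z^{-1}$ depend norm continuously on $z\in\Xi$, and the limit operators $\alpha_x(A)$ are indexed by the boundary $\partial\Xi$ of the uniform compactification of $\Xi$. Their main result, which we reprove here, is the following.

\begin{theorem*}[Fulsche and Hagger]
Let $(\Xi,m)$ be an abelian phase space and $1<p<\infty$. An operator $A\in\Cc_1^p$ is Fredholm precisely when all the operators $\alpha_x(A)$, $x\in\partial\Xi$, are invertible. Consequently,
\[\spec_{\ess}(A)=\bigcup_{x\in\partial\Xi}\spec(\alpha_x(A)).\]
\end{theorem*}

The proof in \cite{FH} goes through both stages. The first uses the correspondence theory of quantum harmonic analysis, operator norm localization, an estimate for the essential norm, and the reconstruction of an operator from a compatible family of limit operators \cite{FLW}. The second uses another localization result and the recursion of Lindner and Seidel.

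Our proof has a single stage, and of these tools it keeps only one localization argument. We extend $A$ to an operator $T$ on $L^p(\Xi)$ and show that
\begin{equation}\label{eq:intro}
\norm{\rho_nf}_p\le\norm{Tf}_p+2^{-n}\norm{f}_p,
\end{equation}
where $\rho_n(s)$ is the lower norm of $T$ on functions supported in $sK_n$, for a suitable compact set $K_n$. If a limit operator is bounded below, then at the corresponding point at infinity all the weights $\rho_n$ have a common positive lower bound, so $\sum_n\rho_n$ diverges there. If this happens at every boundary point, compactness gives an $N$ with $\rho_1+\dots+\rho_N>2$ outside a compact set $L$. Adding the first $N$ inequalities \eqref{eq:intro}, whose errors sum to less than $\norm{f}_p$, we get
\[\norm{f}_p\le N\norm{Tf}_p+2\norm{\1_Lf}_p.\]
On the coorbit space the last term is compact. Hence $A$ is semi-Fredholm, and the same argument for $A^*$ finishes the proof.

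Several ingredients come from earlier work. Restricted lower norms and the extension $T$ are used as in \cite{LS,FH}. Averaging over modulations to approximate by band operators is a known device, see \cite[Theorem 2.1.6]{RRS}, \cite[Section 2]{Georgescu} and \cite{FH0}. Averaging a commutator estimate over all translates of a cutoff function is the idea of Chandler-Wilde, Chonchaiya and Lindner \cite{CCL} used in \cite[Section 3]{LS} and, with F{\o}lner sets, in \cite{FH}; see also \cite{LaSi,CLS}. There the average serves to select one good translate. What we add is to keep the whole average, as the weighted inequality \eqref{eq:intro}, and to sum over the scales. Apart from basic coorbit theory and textbook analysis, the only result we quote is F{\o}lner's condition for lca groups.

Section \ref{sec:coorbit} fixes the setting, and Section \ref{sec:limit} constructs the limit operators and their extensions to $L^p(\Xi)$. These are approximated by band operators in Section \ref{sec:band}. Inequality \eqref{eq:intro} is proved in Section \ref{sec:localization} and the theorem in Section \ref{sec:Fredholm}.

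\section{Coorbit spaces}\label{sec:coorbit}

We work under the two standing assumptions of \cite{FH}.

\begin{assumption}
$\Xi$ is an lca group with identity $e$, and $m\colon\Xi\times\Xi\to S^1$ is a separately continuous $2$-cocycle with $m(e,e)=1$ and $m(z,s)=m(z^{-1},s^{-1})$. With $\sigma(z,s):=m(z,s)/m(s,z)$, the map $z\mapsto\sigma(z,\cdot)$ is an isomorphism of topological groups from $\Xi$ onto $\widehat{\Xi}$.
\end{assumption}

Up to unitary equivalence there is then exactly one irreducible projective unitary representation $(\Hc,U)$ with $U_zU_s=m(z,s)U_{zs}$ \cite{BK}. It satisfies
\begin{equation}\label{eq:CCR}
U_zU_s=\sigma(z,s)U_sU_z.
\end{equation}

\begin{assumption}
There is a unit vector $\varphi\in\Hc$ such that $s\mapsto\scpr{\varphi}{U_s\varphi}$ is integrable.
\end{assumption}

We fix such a $\varphi$ and normalize the Haar measure $\lambda$ so that the wavelet transform $\Wc u(s):=\scpr{u}{U_s\varphi}$ is an isometry from $\Hc$ into $L^2(\Xi)$. No countability condition is imposed on $\Xi$. Fubini's theorem and Minkowski's integral inequality will only be applied to Borel functions that vanish outside a $\sigma$-compact set.

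The space $\Co_1(U)$ consists of the $u\in\Hc$ with $\Wc u\in L^1(\Xi)$. The wavelet transform extends to the antidual of $\Co_1(U)$, and $\Co_p(U)$ consists of those $u$ in the antidual with $\Wc u\in L^p(\Xi)$. In each case the norm is $\norm{u}_p:=\norm{\Wc u}_p$. From now on $1<p<\infty$ and $\frac1p+\frac1q=1$, so everything proved for $p$ also holds for $q$. We use the following standard facts; see \cite{FG,Christensen} and, for the present setting, \cite[Section 2]{FH0}.

\begin{enumerate}[(C1)]
\item Each $U_z$ is a surjective isometry of $\Co_p(U)$, and $\Wc U_z=V_z\Wc$, where
\[V_zf(s):=m(z,z^{-1})\overline{m(z^{-1},s)}\,f(z^{-1}s).\]
\item $\Co_1(U)$ embeds continuously into $\Co_p(U)$, and $z\mapsto U_z\varphi$ is continuous from $\Xi$ to $\Co_1(U)$.
\item $\Co_p(U)$ is reflexive. The pairing $\scpr{u}{v}:=\int_\Xi\Wc u\,\overline{\Wc v}\dd\lambda$ identifies its dual with $\Co_q(U)$, up to an equivalent norm, and $\Wc u(s)=\scpr{u}{U_s\varphi}$ for all $u\in\Co_p(U)$.
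\end{enumerate}

Fact (C3) expresses that $\Wc\Co_p(U)$ is the range of the bounded projection on $L^p(\Xi)$ with the Hermitian kernel $\scpr{U_t\varphi}{U_s\varphi}$. Adjoints always refer to the sesquilinear pairings. In particular, $\Wc^*\colon L^p(\Xi)\to\Co_p(U)$ is the adjoint of $\Wc\colon\Co_q(U)\to L^q(\Xi)$, and (C1) and (C3) give
\begin{equation}\label{eq:W}
\Wc^*\Wc=I,\qquad U_z^*=U_z^{-1},\qquad \Wc^*V_z=U_z\Wc^*.
\end{equation}
We write $M_g$ for multiplication by $g$ and put $E_z:=M_{\sigma(z,\cdot)}$.

\begin{lemma}\label{lem:coorbit}\leavevmode
\begin{enumerate}[(i)]
\item For $\psi\in\Co_1(U)$, the formula $\Wc_\psi u(s):=\scpr{u}{U_s\psi}$ defines an operator from $\Co_p(U)$ to $L^p(\Xi)$ of norm at most $\norm{\psi}_1$. Moreover, $E_z\Wc=\Wc_{U_z\varphi}U_z$.
\item For $u\in\Co_p(U)$, the vectors $U_s^{-1}u$ tend weakly to $0$ as $s$ leaves every compact set.
\item For compact $L\subseteq\Xi$, the operator $M_{\1_L}\Wc\colon\Co_p(U)\to L^p(\Xi)$ is compact.
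\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi\in\Co_q(U)$ we have
\[\abs{\scpr{U_s^{-1}u}{\psi}}=\abs{\scpr{u}{U_s\psi}}\le\int_\Xi\abs{\Wc u(t)}\,\abs{\Wc\psi(s^{-1}t)}\dd t.\]
The convolution of an $L^p$-function with an $L^q$-function vanishes at infinity, which proves (ii). Young's inequality gives the bound in (i). The identity in (i) follows from \eqref{eq:CCR}, since $\scpr{U_zu}{U_sU_z\varphi}=\sigma(z,s)\scpr{u}{U_s\varphi}$.

If a sequence $(u_n)$ tends weakly to $0$, then the functions $\Wc u_n(s)=\scpr{u_n}{U_s\varphi}$ are uniformly bounded and tend to $0$ pointwise. Hence $\norm{\1_L\Wc u_n}_p\to0$ by dominated convergence. As $\Co_p(U)$ is reflexive, this proves (iii).
\end{proof}

\section{Limit operators}\label{sec:limit}

The shifts $\alpha_z(A):=U_zAU_z^{-1}$ define an isometric action of $\Xi$ on $\Lc(\Co_p(U))$, and
\[\Cc_1^p:=\{A\in\Lc(\Co_p(U)):\norm{\alpha_z(A)-A}\to0\text{ as }z\to e\}.\]
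Let $\sigma\Xi$ be the maximal ideal space of $\BUC(\Xi)$, the algebra of bounded uniformly continuous functions. It contains $\Xi$ as an open dense subset, so $\partial\Xi:=\sigma\Xi\setminus\Xi$ is compact. For the rest of the paper we fix $A\in\Cc_1^p$.

\begin{lemma}\label{lem:limit}
The map $z\mapsto\alpha_z(A)$ has a unique extension to $\sigma\Xi$ that is continuous in the weak operator topology. We have $A^*\in\Cc_1^q$ and, for $x\in\sigma\Xi$ and $z\in\Xi$,
\[\alpha_x(A^*)=\alpha_x(A)^*,\qquad\norm{\alpha_x(A)}\le\norm{A},\qquad\norm{\alpha_z(\alpha_x(A))-\alpha_x(A)}\le\norm{\alpha_z(A)-A}.\]
\end{lemma}

\begin{proof}
For $u\in\Co_p(U)$ and $v\in\Co_q(U)$, the function $z\mapsto\scpr{\alpha_z(A)u}{v}$ lies in $\BUC(\Xi)$ and thus extends uniquely to a continuous function on $\sigma\Xi$. Its value at $x$ is a bounded sesquilinear form in $(u,v)$, which defines $\alpha_x(A)$ by (C3). The three relations hold for $x\in\Xi$, the last one because the shifts commute, and the first one then shows that $A^*\in\Cc_1^q$. All three are preserved under weak limits.
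\end{proof}

The operators $\alpha_x(A)$ with $x\in\partial\Xi$ are the \emph{limit operators} of $A$. By uniqueness they are the same as in \cite{FH}. In order to use cutoff functions, we transfer them to $L^p(\Xi)$. For $x\in\sigma\Xi$ put
\[A_x:=\alpha_x(A)-I,\qquad B_x:=\Wc A_x\Wc^*,\qquad T_x:=I+B_x,\]
and abbreviate $B:=B_e$ and $T:=T_e$. By (C1) and \eqref{eq:W},
\begin{equation}\label{eq:T}
T\Wc=\Wc A\qquad\text{and}\qquad T_z=V_zTV_z^{-1}\quad(z\in\Xi).
\end{equation}
In the decomposition $L^p(\Xi)=\Wc\Co_p(U)\oplus\ker\Wc^*$, the operator $T_x$ acts as a copy of $\alpha_x(A)$ on the first summand and as the identity on the second. Therefore
\begin{equation}\label{eq:below}
\alpha_x(A)\text{ is bounded below}\quad\Longrightarrow\quad T_x\text{ is bounded below}.
\end{equation}
Finally, $\Wc^*f=\int_\Xi f(t)U_t\varphi\dd t$ for $f\in C_c(\Xi)$, so that
\[B_xf(s)=\int_\Xi k_x(s,t)f(t)\dd t,\qquad k_x(s,t):=\scpr{A_xU_t\varphi}{U_s\varphi}.\]
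By Lemma \ref{lem:limit} and (C2), the kernel $k_x(s,t)$ is jointly continuous in $(x,s,t)\in\sigma\Xi\times\Xi\times\Xi$. Its modulus is at most $C:=(\norm{A}+1)\norm{\varphi}_p\norm{\varphi}_q$.

\section{Approximation by band operators}\label{sec:band}

For $w\in L^1(\Xi)$ let $B_x^w$ be the integral operator with kernel $w(st^{-1})k_x(s,t)$. Young's inequality gives $\norm{B_x^w}\le C\norm{w}_1$ on $L^p(\Xi)$. If $w$ has compact support, then $B_x^w$ is a band operator.

\begin{proposition}\label{prop:band}
For every $\epsilon>0$ there is a $w\in C_c(\Xi)$ with $\norm{B_x-B_x^w}\le\epsilon$ for all $x\in\sigma\Xi$.
\end{proposition}

\begin{proof}
The identity in Lemma \ref{lem:coorbit}(i), together with the adjoint of the same identity for $q$, gives
\[E_zB_xE_z^{-1}=\Wc_{U_z\varphi}\,\alpha_z(A_x)\,\Wc_{U_z\varphi}^*.\]
Let $z\to e$. The outer factors tend to $\Wc$ and $\Wc^*$ in norm by Lemma \ref{lem:coorbit}(i) and (C2). By Lemma \ref{lem:limit}, the middle factor is uniformly bounded and tends to $A_x$ in norm, uniformly in $x$. So there is a neighborhood $O$ of $e$ with
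\[\norm{E_zB_xE_z^{-1}-B_x}\le\epsilon/2\qquad(z\in O,\ x\in\sigma\Xi).\]

Choose $g\in C_c(\Xi)$ with $g\ge0$ and $\int_\Xi g\dd\lambda=1$ such that $h:=g*g$ is supported in $O$. The map $r\mapsto\sigma(\cdot,r)=\overline{\sigma(r,\cdot)}$ identifies $\Xi$ with $\widehat\Xi$. By Plancherel's theorem, the Fourier transform $\hat h(r):=\int_\Xi h(z)\sigma(z,r)\dd z=\hat g(r)^2$ is therefore integrable. Since $E_zB_xE_z^{-1}$ has the kernel $\sigma(z,st^{-1})k_x(s,t)$, Fubini's theorem yields
\[\scpr{(B_x^{\hat h}-B_x)f_1}{f_2}=\int_\Xi h(z)\scpr{(E_zB_xE_z^{-1}-B_x)f_1}{f_2}\dd z\qquad(f_1,f_2\in C_c(\Xi)).\]
Thus $\norm{B_x^{\hat h}-B_x}\le\epsilon/2$, and any $w\in C_c(\Xi)$ with $C\norm{w-\hat h}_1\le\epsilon/2$ has the required property.
\end{proof}

\begin{corollary}\label{cor:continuity}
For compact $K\subseteq\Xi$, the map $x\mapsto T_xM_{\1_K}$ is norm continuous on $\sigma\Xi$. The map $x\mapsto\alpha_x(A)$ is strongly continuous on $\sigma\Xi$.
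\end{corollary}

\begin{proof}
Let $w\in C_c(\Xi)$ and $D:=\supp w$. Young's inequality gives
\[\norm{(B_x^w-B_y^w)M_{\1_K}}\le\norm{w}_1\sup_{s\in DK,\ t\in K}\abs{k_x(s,t)-k_y(s,t)},\]
and this tends to $0$ as $y\to x$ because $k$ is jointly continuous and $DK\times K$ is compact. By Proposition \ref{prop:band}, $x\mapsto B_xM_{\1_K}$ is a uniform limit of norm continuous maps, which proves the first claim. In particular, $\alpha_x(A)\Wc^*f=\Wc^*T_xf$ depends continuously on $x$ for $f\in C_c(\Xi)$. The vectors $\Wc^*f$ are dense in $\Co_p(U)$ and $\norm{\alpha_x(A)}\le\norm{A}$, so the second claim follows.
\end{proof}

\section{Lower norm localization}\label{sec:localization}

For $S\in\Lc(L^p(\Xi))$ and a Borel set $K\subseteq\Xi$ of positive measure let
\[\nu(S|_K):=\inf\{\norm{Sf}_p:\norm{f}_p=1,\ f=0\text{ outside }K\},\qquad\nu(S):=\nu(S|_\Xi).\]
Then $\nu(S)\le\nu(S|_K)\le\norm{S}$ and $\abs{\nu(S|_K)-\nu(S'|_K)}\le\norm{(S-S')M_{\1_K}}$. For compact $K$, Corollary \ref{cor:continuity} thus shows that $x\mapsto\nu(T_x|_K)$ is continuous on $\sigma\Xi$. By \eqref{eq:T}, the local lower norms of $T$ are values of this function:
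\begin{equation}\label{eq:rho}
\rho_K(s):=\nu(T|_{sK})=\nu(T_{s^{-1}}|_K)\qquad(s\in\Xi).
\end{equation}

Every lca group is amenable and hence satisfies F{\o}lner's condition \cite[Proposition 0.15 and Theorem 4.13]{Paterson}: for compact $D\subseteq\Xi$ and $\eta>0$ there is a compact $Y\subseteq\Xi$ with $\lambda(Y)>0$ and $\lambda(rY\triangle Y)\le\eta\lambda(Y)$ for all $r\in D$. This leads to our main estimate.

\begin{proposition}\label{prop:localization}
For every $\delta>0$ there is a compact set $K\subseteq\Xi$ of positive measure such that
\[\norm{\rho_Kf}_p\le\norm{Tf}_p+\delta\norm{f}_p\qquad\text{for all }f\in L^p(\Xi).\]
\end{proposition}

\begin{proof}
Let $\epsilon:=\delta/3$. By Proposition \ref{prop:band} we can write $T=I+B^w+R$ with $w\in C_c(\Xi)$ and $\norm{R}\le\epsilon$. F{\o}lner's condition for $D=\supp w$ provides a compact set $Y$ of positive measure with
\begin{equation}\label{eq:Folner}
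C\int_\Xi\abs{w(r)}\left(\frac{\lambda(rY\triangle Y)}{\lambda(Y)}\right)^{1/p}\mathrm{d}r\le\epsilon.
\end{equation}
For $y\in\Xi$ let $\chi_y:=\lambda(Y)^{-1/p}\1_{yY}$, which we also regard as a multiplication operator. For a family of functions $F_y\in L^p(\Xi)$ write $\tnorm{F_y}:=(\int_\Xi\norm{F_y}_p^p\dd y)^{1/p}$. For all $r,s\in\Xi$ we have
\begin{equation}\label{eq:chi}
\int_\Xi\chi_y(s)^p\dd y=1,\qquad\int_\Xi\abs{\chi_y(r^{-1}s)-\chi_y(s)}^p\dd y=\frac{\lambda(rY\triangle Y)}{\lambda(Y)}.
\end{equation}
The first identity shows that $\tnorm{\chi_yg}=\norm{g}_p$ for every $g\in L^p(\Xi)$. Now consider
\[T\chi_yf=\chi_yTf+R\chi_yf-\chi_yRf+[B^w,\chi_y]f.\]
With respect to $\tnorm{\cdot}$, the first term on the right has norm $\norm{Tf}_p$, and each of the next two has norm at most $\epsilon\norm{f}_p$. The last term satisfies
\[\abs{[B^w,\chi_y]f(s)}\le C\int_\Xi\abs{w(r)}\,\abs{\chi_y(r^{-1}s)-\chi_y(s)}\,\abs{f(r^{-1}s)}\dd r.\]
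By Minkowski's integral inequality in the variables $(y,s)$, together with \eqref{eq:chi} and \eqref{eq:Folner}, its norm is also at most $\epsilon\norm{f}_p$. Hence
\begin{equation}\label{eq:average}
\tnorm{T\chi_yf}\le\norm{Tf}_p+\delta\norm{f}_p.
\end{equation}

Put $K:=Y^{-1}Y$. For every $s\in yY$ we have $yY\subseteq sK$, so $\chi_yf$ vanishes outside $sK$ and $\rho_K(s)\norm{\chi_yf}_p\le\norm{T\chi_yf}_p$. It follows that
\[\norm{\chi_y\rho_Kf}_p\le\Big(\sup_{s\in yY}\rho_K(s)\Big)\norm{\chi_yf}_p\le\norm{T\chi_yf}_p.\]
Integrating the $p$-th powers over $y$ gives $\norm{\rho_Kf}_p\le\tnorm{T\chi_yf}$, and \eqref{eq:average} completes the proof.
\end{proof}

\section{Fredholm theory}\label{sec:Fredholm}

We now turn to the result stated in the introduction.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$. An operator $A\in\Cc_1^p$ is Fredholm precisely when all the operators $\alpha_x(A)$, $x\in\partial\Xi$, are invertible. Consequently, $\spec_{\ess}(A)=\bigcup_{x\in\partial\Xi}\spec(\alpha_x(A))$.
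\end{theorem}

We deduce it from a one-sided version. Recall that $A$ is \emph{upper semi-Fredholm} if it has finite-dimensional kernel and closed range. This is the case if and only if there are a constant $c$ and a compact operator $Q$ from $\Co_p(U)$ into some Banach space such that
\begin{equation}\label{eq:apriori}
\norm{u}_p\le c\norm{Au}_p+\norm{Qu}\qquad(u\in\Co_p(U)).
\end{equation}
Indeed, if $A$ is upper semi-Fredholm, one can take for $Q$ a bounded projection onto $\ker A$. Conversely, \eqref{eq:apriori} implies that every bounded sequence $(u_n)$ for which $(Au_n)$ converges has a convergent subsequence, and this characterizes upper semi-Fredholm operators \cite[Proposition 19.1.3]{Hormander}.

\begin{proposition}\label{prop:semi}
An operator $A\in\Cc_1^p$ is upper semi-Fredholm if and only if $\alpha_x(A)$ is bounded below for every $x\in\partial\Xi$.
\end{proposition}

\begin{proof}
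Suppose that \eqref{eq:apriori} holds. Applying it to $U_z^{-1}u$ gives
\[\norm{u}_p\le c\norm{\alpha_z(A)u}_p+\norm{QU_z^{-1}u}\qquad(z\in\Xi).\]
Let $z$ run through a net that converges to $x\in\partial\Xi$. Such a net eventually leaves every compact subset of $\Xi$, so the last term tends to $0$ by Lemma \ref{lem:coorbit}(ii) and the compactness of $Q$. Corollary \ref{cor:continuity} now gives $\norm{u}_p\le c\norm{\alpha_x(A)u}_p$.

Conversely, suppose that every limit operator is bounded below. Let $K_n$ be the set given by Proposition \ref{prop:localization} for $\delta=2^{-n}$, and define
\[\Phi_N(x):=\sum_{n=1}^N\nu(T_x|_{K_n})\qquad(x\in\sigma\Xi,\ N\in\N).\]
These functions are continuous and increase with $N$. For each $x\in\partial\Xi$ we have $\nu(T_x)>0$ by \eqref{eq:below}, so $\Phi_N(x)\ge N\nu(T_x)\to\infty$. The increasing open sets $\{\Phi_N>2\}$ therefore cover the compact set $\partial\Xi$, and one of them contains it. For this $N$, the set $\{\Phi_N\le2\}$ is a compact subset of $\Xi$, which we write as $L^{-1}$. By \eqref{eq:rho},
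\[2\le\rho_{K_1}+\dots+\rho_{K_N}+2\cdot\1_L\qquad\text{on }\Xi.\]
We multiply by $\abs{f}$, take norms and apply Proposition \ref{prop:localization} to each summand:
\[2\norm{f}_p\le\sum_{n=1}^N\big(\norm{Tf}_p+2^{-n}\norm{f}_p\big)+2\norm{\1_Lf}_p\le N\norm{Tf}_p+\norm{f}_p+2\norm{\1_Lf}_p.\]
For $f=\Wc u$ we have $Tf=\Wc Au$ by \eqref{eq:T}, and so
\[\norm{u}_p\le N\norm{Au}_p+2\norm{\1_L\Wc u}_p.\]
By Lemma \ref{lem:coorbit}(iii), this is an estimate of the form \eqref{eq:apriori}.
\end{proof}

\begin{remark}
The constant $c$ in the first half of the proof does not depend on $x$. Thus, if all limit operators are invertible, the two halves together give $\norm{\alpha_x(A)^{-1}}\le N$ for every $x\in\partial\Xi$. This is the uniform bound that is usually obtained from the construction of Lindner and Seidel.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The operator $A$ is Fredholm if and only if both $A$ and $A^*$ are upper semi-Fredholm. Apply Proposition \ref{prop:semi} to $A\in\Cc_1^p$ and to $A^*\in\Cc_1^q$. It shows that $A$ is Fredholm if and only if, for every $x\in\partial\Xi$, both $\alpha_x(A)$ and $\alpha_x(A^*)=\alpha_x(A)^*$ are bounded below, which means that $\alpha_x(A)$ is invertible. The formula for the essential spectrum follows by applying this to $A-\mu I$ for $\mu\in\C$, since $\alpha_x(A-\mu I)=\alpha_x(A)-\mu I$.
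\end{proof}

\end{document}
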